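\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip,enumitem}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\GOE}{\mathrm{GOE}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bq}{\bar q}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}

\begin{document}
\title{Sharp Thresholds for Average-Case Matrix Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the smallest spectral norm of a signed sum of $n$ independent $m\times m$ matrices from the Gaussian orthogonal ensemble. Kunisky, Oertel, Wengiel and Zhang found its asymptotic value for $m^2\ll n/\log n$. For $n/m^2\to\tau\in(0,\infty)$, only non-matching bounds were known. We determine exactly for which $\tau$ the first moment lower bound is sharp. It is sharp for $\tau\geq\tau_+\approx0.288$ and for $\tau\leq\tau_-\approx0.0051$, which gives the limiting discrepancy in these ranges. It is not sharp for any $\tau$ in between, where we prove an explicit upper bound close to it. We also find the asymptotic discrepancy whenever $\omega(1)=m^2=o(n)$, and its limiting distribution whenever $m^2=o(n/\log n)$. The main proof combines an entropy bound for a planted model with estimates on the free entropy of a semicircular convolution.
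\end{abstract}

\tableofcontents

\section{Introduction}

The discrepancy of symmetric matrices $A_1,\ldots,A_n\in\R^{m\times m}$ is
\[
\disc(A_1,\ldots,A_n):=\min_{x\in\{\pm1\}^n}\Big\|\sum_{i=1}^nx_iA_i\Big\|,
\]
where $\|\cdot\|$ is the spectral norm. Its worst-case size is the subject of the matrix Spencer conjecture, recently proved in the square case by Akbas and Sra \cite{AS}. We consider independent inputs from the Gaussian orthogonal ensemble $\GOE(m)$, whose entries on and above the diagonal are independent with laws $\mathcal N(0,1+\delta_{ij})$. We first review what is known for random inputs.

\subsection{Literature overview}

\textbf{Random vectors.} For $n$ standard Gaussian vectors in $\R^m$ with the maximum norm, Costello \cite{Costello} found the limiting distribution of the discrepancy for fixed $m$. Turner, Meka and Rigollet \cite{TMR} found its asymptotic value for $\omega(1)=m=o(n)$. The case $n=\Theta(m)$ is the symmetric binary perceptron, where the first moment bound is sharp at every aspect ratio \cite{ALS,APZ,PX}. For more general perceptrons, recent work gives a variational formula for the free energy \cite{OAI} and describes its fluctuations at high temperature \cite{DGHL}. In these models the constraint factors over coordinates, which a bound on the spectral norm does not.

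\textbf{Random matrices.} Our starting point is Theorem 1 of Kunisky, Oertel, Wengiel and Zhang \cite{KOWZ}. For GOE inputs with $m\to\infty$ and $m^2$ at most a small multiple of $n/\log n$, it states that with high probability
\begin{equation}\label{eq:KOWZ}
\disc(A_1,\ldots,A_n)=(1+o(1))\,2e^{-3/4}\sqrt{nm}\;4^{-\xi n/m^2}
\end{equation}
for some sequence $\xi\to1$. For bounded $m$ it gives tail bounds. It leaves open the rest of the range $m^2=o(n)$, as well as the limiting distribution.

\textbf{The proportional regime.} Maillard \cite{Maillard} studied the case $n/m^2\to\tau$. For $0<\kappa<2$, his first moment calculation shows that the discrepancy exceeds $\kappa\sqrt{nm}$ with high probability when $\tau$ is less than
\begin{equation}\label{eq:tau1}
\tau_1(\kappa):=\frac1{\log2}\Big(-\frac{\kappa^4}{128}+\frac{\kappa^2}8-\frac12\log\frac\kappa2-\frac38\Big).
\end{equation}
His second moment calculation gives the opposite conclusion above a larger threshold $\tau_2(\kappa)$, which is never below about $5.67$. Under a technical hypothesis, he also showed that the second moment method fails for $\tau<\frac12(1-\kappa^2/4)^4$, a value that exceeds $\tau_1(\kappa)$ for some $\kappa$. He asked for the location of the true threshold.

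Since then, Chen and El Alaoui \cite{CE} and K{\i}z{\i}lda\u{g} and Li \cite{KL} have obtained upper bounds from efficient algorithms, and Stojnic \cite{Stojnic} has recovered \eqref{eq:tau1} by Gaussian comparison. The exact threshold at fixed $\kappa$ is listed as open in \cite{KL}. To our knowledge it was not known for any $\kappa\in(0,2)$.

\subsection{Main results}

\textbf{Notation.} Let $d:=m(m+1)/2$. We identify the symmetric matrices with $\R^d$ through the Euclidean norm $|X|^2:=\frac12\tr X^2$, so that $\GOE(m)$ is the standard Gaussian measure $\gamma$. From now on $A_1,\ldots,A_n\sim\GOE(m)$ are independent, and $\disc$ denotes their discrepancy. Logarithms are natural, $\KL$ is relative entropy, and $\bq:=1-q$.

\textbf{The proportional regime.} For $0<b<1$ define
\[
L(b):=-\log(1-b)-b-\frac{b^2}2=\sum_{j\geq3}\frac{b^j}j.
\]
Under the substitution $\kappa=2\sqrt{1-b}$, formula \eqref{eq:tau1} becomes $2\tau_1(\kappa)=L(b)/\log4$. Let $\kappa_1:(0,\infty)\to(0,2)$ be the inverse function of $\tau_1$. The function $L(b)/b^4$ is strictly convex, diverges at $0$ and $1$, and is less than $\log4$ at $b=1/2$. So it equals $\log4$ at exactly two points, $b_-\approx0.3176$ and $b_+\in(0.871,0.8712)$. We set
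\[
\tau_-:=b_-^4/2\approx0.0051,\qquad\tau_+:=b_+^4/2\approx0.288.
\]

\begin{theorem}\label{thm:main}
Assume that $m\to\infty$ and $n/m^2\to\tau\in(0,\infty)$.
\begin{enumerate}[label=(\alph*)]
\item If $\tau\geq\tau_+$ or $\tau\leq\tau_-$, then $\disc/\sqrt{nm}\to\kappa_1(\tau)$ in probability.
\item If $\tau_-<\tau<\tau_+$, then there is $c(\tau)>0$ such that, with high probability,
\[
\kappa_1(\tau)+c(\tau)\leq\frac{\disc}{\sqrt{nm}}\leq2\sqrt{1-(2\tau)^{1/4}}+o(1).
\]
\end{enumerate}
\end{theorem}

Thus $\tau_1(\kappa)$ is the exact satisfiability threshold for all margins outside an interval with endpoints close to $0.718$ and $1.652$. This answers Maillard's question for those margins. The excluded interval is the one on which he found the second moment method to fail. Part (b) shows, without further hypotheses, that the first moment prediction itself is wrong there, unlike in the symmetric binary perceptron. We do not determine the limit in Part (b). Numerically, its upper bound is less than $8\%$ above $\kappa_1(\tau)$.

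\textbf{Many matrices.} Our second result settles the two points left open by \eqref{eq:KOWZ}. Let $F_m$ be the distribution function of the spectral norm of a $\GOE(m)$ matrix.

\begin{theorem}\label{thm:many}
Let $n\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item If $\omega(1)=m^2=o(n)$, then \eqref{eq:KOWZ} holds with high probability with $\xi=m/(m+1)$.
\item If $m^2=o(n/\log n)$, with bounded $m$ allowed, then for every $t>0$,
\[
\lim_{n\to\infty}\P\big(2^{n-1}F_m(\disc/\sqrt n)>t\big)=e^{-t}.
\]
\end{enumerate}
\end{theorem}

For fixed $m$, the function $F_m(\delta)$ is asymptotic to a multiple of $\delta^d$ as $\delta\to0$. Part (b) then says that $2^{n/d}\disc/\sqrt n$ has a Weibull limit of shape $d$, as in Costello's theorem.

\textbf{Techniques.} For the upper bounds in Theorem~\ref{thm:main} we plant a good signing and show that this changes the law of the input by only $o(n)$ in relative entropy. The use of a planted model to find where the first moment is accurate follows Coja-Oghlan, Krzakala, Perkins and Zdeborov\'a \cite{CKPZ}. We bound the relative entropy by the adaptive interpolation of Barbier and Macris \cite{BM}, along the lines of its application to coordinatewise channels in \cite{BKMMZ}. This is done in Section~\ref{sec:proportional}, and it reduces the theorem to an inequality between two functions of one variable. One of them is a free entropy for which we have no closed form. The estimates on it in Section~\ref{sec:free} are the main new ingredient. Section~\ref{sec:many} proves Theorem~\ref{thm:many}.

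\section{Preliminaries}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:free} we fix $b\in(0,1)$ and write
\[
a:=1-b,\qquad\lambda:=b/a,\qquad\kappa:=2\sqrt a,\qquad K:=\{X:\|X\|\leq\kappa\sqrt m\}.
\]

\textbf{Large deviations.} Let $\hat\mu_X$ be the empirical spectral distribution of $X/\sqrt m$, and set
\[
\I(\nu):=\frac12\int x^2\,d\nu(x)-\iint\log|x-y|\,d\nu(x)\,d\nu(y)-\frac34.
\]
Let $\mu$ be the law of $\kappa\cos\vartheta$, where $\vartheta\in[0,\pi]$ has density $(1-a\cos2\vartheta)/\pi$. Its second moment is $1-b^2$.

\begin{lemma}\label{lem:LDP}
Let $X\sim\GOE(m)$ with $m\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item {\rm(\cite{BG}; \cite[Chapter 5]{HP})} The measure $\hat\mu_X$ satisfies a large deviation principle in the weak topology, with speed $d$ and good rate function $\I$. If $\nu$ is supported in $(-5,5)$ and $O$ is a neighborhood of $\nu$, then also $\P(\hat\mu_X\in O,\ \|X\|\leq5\sqrt m)\geq\exp(-d\,\I(\nu)-o(d))$.
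\item {\rm(\cite[Section 2]{Maillard})} The unique minimizer of $\I$ among measures on $[-\kappa,\kappa]$ is $\mu$, and $-d^{-1}\log\gamma(K)\to\I(\mu)=L(b)/2$. Conditionally on $X\in K$, the measure $\hat\mu_X$ tends to $\mu$ in probability.
\end{enumerate}
\end{lemma}

\textbf{Free convolution.} For $0\leq q<1$, let $\nu_q$ be the law of $\sqrt q\,\mathsf x+\sqrt{\bq}\,\mathsf s$, where $\mathsf x$ has law $\mu$ and $\mathsf s$ is a free standard semicircular element. We write
\[
\Psi(q):=2\I(\nu_q),\qquad\sigma:=\int x^2\,d\nu_q(x)=1-b^2q,\qquad G(z):=\int\frac{d\nu_q(x)}{z-x}.
\]
We use two standard facts for $0<q<1$. By Biane \cite{Biane}, $G$ extends continuously to the closed upper half-plane, $\nu_q$ has density $-\Im G/\pi$, and $G(z)$ is the Cauchy transform of $\sqrt q\,\mathsf x$ evaluated at $z-\bq G(z)$. Voiculescu's free de Bruijn identity \cite{Voiculescu}, after rescaling, reads
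\begin{equation}\label{eq:deBruijn}
\Psi(0+)=0,\qquad\Psi'(q)=\frac1q\int s^2\,d\nu_q,\qquad\text{where }s(x):=2\Re G(x)-x.
\end{equation}

\textbf{The smoothed constraint.} Let $Z\sim\gamma$ and $h_v(y):=\P(y+\sqrt vZ\in K)/\gamma(K)$ for $v>0$. This function is log-concave and solves the heat equation $\partial_vh_v=\frac12\Delta h_v$. Since $|X|\leq2\sqrt d$ on $K$,
\begin{equation}\label{eq:gradient}
|\nabla\log h_v(y)|\leq(|y|+2\sqrt d)/v.
\end{equation}
If $X\sim\gamma(\,\cdot\mid K)$ is independent of $Z$, then $X_q:=\sqrt qX+\sqrt{\bq}Z$ has density $h_{\bq}(\sqrt q\,\cdot)$ with respect to $\gamma$. Let $H_m(q)$ be the relative entropy of its law with respect to $\gamma$.

\begin{lemma}\label{lem:finite}
For $0<q<1$, we have $H_m(q)\leq d\,\Psi(q)/2+o(d)$.
\end{lemma}

\textbf{The binary channel.} For $g\sim\mathcal N(0,1)$ and $r\geq0$, define
\[
\psi(r):=2\E\log\cosh(r+\sqrt rg)-r,\qquad\psi^*(q):=\sup_{r\geq0}\,(qr-\psi(r)).
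\]
Then $\psi(r)/2$ is the relative entropy of $g\pm\sqrt r$, with a uniform sign, with respect to $g$. Differentiation gives
\[
\psi'(r)=1-M(r),\qquad M(r):=e^{-r/2}\,\E\operatorname{sech}(\sqrt rg).
\]
So $\psi$ is nonnegative and strictly convex, and $(\psi^*)'=(\psi')^{-1}$ is smooth and increasing on $[0,1)$. We compare $\psi^*$ with the function
\[
\Lambda(q):=\int_0^q\frac{x\,dx}{1-0.79x}=\frac{-\log(1-0.79q)-0.79q}{0.79^2},
\]
which satisfies $0.7754<\Lambda(7/8)<0.7755$.

\begin{lemma}\label{lem:binary}
We have $\psi^*\geq\Lambda$ on $[0,7/8]$, and $\psi^*(q)\geq\log4-2.43\,\bq^{2/3}$ on $[7/8,1)$.
\end{lemma}

Lemmas \ref{lem:finite} and \ref{lem:binary} are proved in Appendix~\ref{sec:appendix}.

\section{Discrepancy in the proportional regime}\label{sec:proportional}

In this section $n/m^2\to\tau$, so that $n/d\to2\tau$. We prove the lower bounds of Theorem~\ref{thm:main} first, and then derive the upper bounds from two lemmas.

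\subsection{Lower bound via a truncated first moment}

Choose $b$ with $L(b)=2\tau\log4$, so that $\kappa=\kappa_1(\tau)$. Lemma~\ref{lem:LDP}(b) and a union bound give Maillard's estimate $\disc\geq(\kappa-o(1))\sqrt{nm}$. The condition $\tau_-<\tau<\tau_+$ is equivalent to $2\tau<b^4$. In that case a signing with margin close to $\kappa$ would force the input to have an atypically small singular value.

\begin{lemma}\label{lem:lower}
If $L(b)/\log4=2\tau<b^4$, then there is $\kappa'>\kappa$ such that $\disc>\kappa'\sqrt{nm}$ with high probability.
\end{lemma}

\begin{proof}
Put $y:=2\tau<1$ and choose $1-b^2<v'<v<1-\sqrt y$. Let $A$ be the $d\times n$ matrix with columns $A_i$. Its least singular value satisfies $s_{\min}(A)/\sqrt d\to1-\sqrt y$ \cite{BY}. If one column is multiplied by $\sqrt v$, then by Baik and Silverstein \cite{BS} the limit becomes $(v-yv/(1-v))^{1/2}$. This equals $1-\sqrt y-3\eta$ for some $\eta>0$. Let $\mathcal E$ be the event $s_{\min}(A)\geq(1-\sqrt y-\eta)\sqrt d$, which holds with high probability.

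Fix a signing $x$ and let $S:=Ax/\sqrt n$. After a rotation of $\R^n$, the vector $S$ is the first column of a standard Gaussian matrix with the same singular values as $A$. The conditional law of $s_{\min}(A)$ given $S$ depends only on $|S|$ and is stochastically increasing in $|S|$. So for $|S|^2\leq v'd$ and large $n$, its median is at most $(1-\sqrt y-2\eta)\sqrt d$. Gaussian concentration in the other columns gives $\P(\mathcal E\mid S)\leq e^{-\eta^2d/2}$ for such $S$. Hence
\[
\P(\mathcal E,\ \disc\leq\kappa'\sqrt{nm})\leq2^ne^{-\eta^2d/2}\,\P(\|S\|\leq\kappa'\sqrt m)+2^n\,\P(\|S\|\leq\kappa'\sqrt m,\ |S|^2\geq v'd).
\]
We have $2^n=\exp(d\,\I(\mu)+o(d))$, so the first term tends to zero if $\kappa'$ is close to $\kappa$. For the second term, consider the minimum of $\I$ over measures on $[-\kappa',\kappa']$ with second moment at least $v'$. By compactness, lower semicontinuity and the uniqueness of $\mu$, its limit as $\kappa'\downarrow\kappa$ exceeds $\I(\mu)$. By Lemma~\ref{lem:LDP}(a), this term also tends to zero for $\kappa'$ close to $\kappa$.
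\end{proof}

\subsection{Upper bound via a planted model}

The first lemma compares the two functions introduced in Section~\ref{sec:prelim}.

\begin{lemma}\label{lem:comparison}
Let $\Theta:=\max\{b^4,L(b)/\log4\}$. Then $\Psi(q)\leq\Theta\,\psi^*(q)$ for $0<q<1$.
\end{lemma}

The second lemma concerns the planted model. Fix $\theta\in(0,1)$ and let $k:=\lfloor\theta n\rfloor$. From now on, $A$ is the $d\times k$ matrix with columns $A_1,\ldots,A_k$. Let $Q$ be its law, and define $P$ by
\[
\frac{dP}{dQ}(A):=2^{-k}\sum_{x\in\{\pm1\}^k}h_{1-\theta}\big(\sqrt{\theta/k}\,Ax\big).
\]
Under $P$ there is a uniformly random signing $x^*$ for which $Ax^*/\sqrt k$ has the law of $X_\theta$.

\begin{lemma}\label{lem:planted}
If $\Psi\leq2\tau\psi^*$ on $(0,1)$, then $\KL(P\,\|\,Q)=o(n)$.
\end{lemma}

We prove Lemma~\ref{lem:planted} in the next subsection and Lemma~\ref{lem:comparison} in Section~\ref{sec:free}. Together they give the theorem.

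\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the upper bounds remain. In Part (a) choose $b$ with $L(b)=2\tau\log4$, and in Part (b) choose $b=(2\tau)^{1/4}$. In both cases $\Theta=2\tau$, so $\KL(P\,\|\,Q)=o(n)$ for each fixed $\theta$. We must show that $\disc\leq(\kappa+o(1))\sqrt{nm}$ with high probability.

\textit{Step 1: An approximate solution.} Let $K'$ be the spectral norm ball of radius $(\kappa+3\sqrt{1-\theta})\sqrt m$. Let $D(A)$ be the least Euclidean distance from $Ax/\sqrt k$ to $K'$ over all signings $x$. Then $P(D=0)\to1$. The inequality $P(\mathcal E)\log(1/Q(\mathcal E))\leq\KL(P\,\|\,Q)+\log2$ therefore gives $Q(D=0)\geq e^{-o(n)}$. We amplify this by concentration, as in Frieze \cite{Frieze}: since $D$ is $1$-Lipschitz, $D=o(\sqrt n)$ with high probability under $Q$. On this event there are signs, depending only on $A$, such that
\[
\sum_{i\leq k}x_iA_i=\sqrt k\,X'+\ell E,\qquad X'\in K',\quad|E|=1,\quad0\leq\ell=o(n).
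\]

\textit{Step 2: Removing the error.} For $i>k$, write $A_i=g_iE+A_i^\perp$ with $A_i^\perp$ orthogonal to $E$. Given $A$, the $g_i$ are independent standard Gaussians, independent of the $A_i^\perp$. Choose $x_{k+1},\ldots,x_n$ in order, so that $x_ig_i$ has the sign opposite to that of $\ell+\sum_{k<j<i}x_jg_j$. With high probability $\sum_{i>k}|g_i|>\ell$, and then
\[
\Big|\ell+\sum_{i>k}x_ig_i\Big|\leq\max_{i>k}|g_i|=O(\sqrt{\log n}).
\]
The signs do not depend on the $A_i^\perp$. So $\sum_{i>k}x_iA_i^\perp$ has the law of $\sqrt{n-k}$ times a GOE matrix with its component along $E$ removed. Since $\|E\|\leq\sqrt2$, its spectral norm is at most $3\sqrt{(n-k)m}$ with high probability. Altogether $\disc\leq(\kappa+7\sqrt{1-\theta})\sqrt{nm}$ with high probability, and $\theta<1$ was arbitrary.
\end{proof}

\subsection{Bounding the relative entropy}

We add two side channels. Under $Q$, let $V\in\R^d$ and $Y\in\R^k$ be standard Gaussian vectors, independent of each other and of $A$. For $t,p,r\geq0$ with $t+p<1$, set $S_x:=\sqrt{t/k}\,Ax+\sqrt p\,V$ and
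\[
W:=2^{-k}\sum_{x\in\{\pm1\}^k}h_{1-t-p}(S_x)\exp\big(\sqrt r\,x\cdot Y-kr/2\big).
\]
Each summand is a probability density with respect to $Q$. We regard it as the law of $(A,V,Y)$ given $x^*=x$, where $x^*$ is uniform. In this subsection $\E$ refers to this planted law, and $\langle\cdot\rangle$ averages over independent samples $x,x'$ from the posterior law of $x^*$. Define
\[
F(t,p,r):=\frac2k\E\log W,\qquad y_x:=\nabla\log h_{1-t-p}(S_x),\qquad R:=\frac{x\cdot x'}k,\qquad U:=\frac{y_x\cdot y_{x'}}k.
\]
Realize $\sqrt tA$, $\sqrt pV$ and $\sqrt rY$ as Brownian motions under $Q$. By the heat equation, each summand of $W$ is a $Q$-martingale in each of the three times. It\^o's formula for $W\log W$ gives
\begin{equation}\label{eq:derivatives}
\partial_tF=\E\langle RU\rangle,\qquad\partial_pF=\E\langle U\rangle\geq0,\qquad\partial_rF=\E\langle R\rangle=:q(t,p,r)\in[0,1].
\end{equation}
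Under the planted law, the posterior mean $\bar x:=\langle x\rangle$ is a martingale in $p$ and in $r$. So the smooth function $q=\E|\bar x|^2/k$ is nondecreasing in both.

\begin{lemma}\label{lem:overlap}
Fix $v_0,r_*>0$. Uniformly over $t+p\leq1-v_0$, we have $\E\langle U^2\rangle=O(1)$ and
\[
\int_0^{r_*}\E\langle(R-q)^2\rangle\,dr=O(k^{-1/3}).
\]
\end{lemma}

\begin{proof}
The vector $S_{x^*}$ has the law of $\sqrt{t+p}\,X_{t+p}$. By \eqref{eq:gradient}, $\E\langle|y_x|^4\rangle=\E|y_{x^*}|^4=O(k^2)$, which gives the first claim. Given $x^*$, the data have a log-concave density with respect to $Q$. The Brascamp--Lieb inequality \cite{BL} bounds the variance of any function under such a law by the mean square of its gradient. By sign symmetry the law of $W$ does not depend on $x^*$, so for bounded $r$,
\begin{equation}\label{eq:variance}
\var(\log W)\leq(t+p)\E\langle|y_x|^2\rangle+rk=O(k).
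\end{equation}
Now let $r$ vary, and let $C$ be the posterior covariance matrix of $x$. With $B$ the innovation Brownian motion of the observation $\sqrt rY$, It\^o's formula gives
\[
d\bar x=C\,dB,\qquad d\log W=\bar x\cdot dB+\tfrac12|\bar x|^2\,dr.
\]
The first equation yields $\int_0^\infty\E\|C\|_F^2\,dr\leq k$. Since
\[
\langle R^2\rangle-\langle R\rangle^2=k^{-2}\big(\|C\|_F^2+2\bar x^TC\bar x\big)\leq3\|C\|_F/k,
\]
the posterior variance of $R$ contributes $O(k^{-1/2})$ to the integral.

It remains to bound the variance of $J_r:=\langle R\rangle=|\bar x|^2/k$. Let $0<\eta\leq1$. By the second equation and \eqref{eq:variance}, the average of $J$ over $[r,r+\eta]$ has variance $O(1/(k\eta^2))$. For $r'\geq r$, the martingale property gives $\E(J_{r'}-J_r)^2\leq4(q(r')-q(r))$. Therefore
\[
\var(J_r)\leq8\big(q(r+\eta)-q(r)\big)+O(1/(k\eta^2)).
\]
The integral of the right-hand side is $O(\eta+1/(k\eta^2))$. Take $\eta=k^{-1/3}$.
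\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:planted}]
Fix $0<\delta<(1-\theta)/4$ and set $\varrho(q):=(\psi^*)'(\theta q)$. For $(p_0,r_0)\in[\delta,2\delta]^2$ and $0\leq s\leq1$, consider the path
\[
t_s=\theta(1-s),\qquad\dot p_s=\theta q_s,\qquad\dot r_s=\varrho(q_s),\qquad q_s:=q(t_s,p_s,r_s).
\]
Along it $t_s+p_s\leq(1+\theta)/2$, and $r_s$ is bounded. By \eqref{eq:derivatives},
\begin{equation}\label{eq:sumrule}
F(\theta,0,0)\leq F(\theta,p_0,r_0)=F(0,p_1,r_1)-\int_0^1q_s\varrho(q_s)\,ds+\theta\int_0^1\E\langle(R-q_s)U\rangle\,ds.
\end{equation}
The vector field has divergence $\theta\partial_pq+\varrho'(q)\partial_rq\geq0$. So for each $s$, the map $(p_0,r_0)\mapsto(p_s,r_s)$ is injective with Jacobian at least one. A change of variables, Lemma~\ref{lem:overlap} and the Cauchy--Schwarz inequality show that the last term of \eqref{eq:sumrule} is $o(1)$ on average over $(p_0,r_0)$.

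At $t=0$ the density $W$ factors, and $F(0,p,r)=2H_m(p)/k+\psi(r)$. Lemma~\ref{lem:finite} and the hypothesis give $2H_m(p)/k\leq\psi^*(p)/\theta+o(1)$. This bound is uniform in $p\leq(1+\theta)/2$, because $H_m$ is nondecreasing and $\psi^*$ is continuous. By Jensen's inequality, the first two terms on the right of \eqref{eq:sumrule} total at most
\[
\int_0^1\Big(\frac{\psi^*(\theta q_s)}\theta+\psi(\varrho(q_s))-q_s\varrho(q_s)\Big)\,ds+O(\delta)+o(1).
\]
By the choice of $\varrho$, we have $\psi^*(\theta q)=\theta q\varrho(q)-\psi(\varrho(q))$. The integrand therefore equals $(1-1/\theta)\psi(\varrho(q_s))\leq0$. Letting $n\to\infty$ and then $\delta\to0$ shows that $2\KL(P\,\|\,Q)/k=F(\theta,0,0)\to0$.
\end{proof}

\section{Analysis of the free entropy}\label{sec:free}

This section proves Lemma~\ref{lem:comparison}. The two quantities in the definition of $\Theta$ come from the two ends of the interval $0<q<1$, and neither end allows a loss in the constant. We therefore prove one estimate that is sharp as $q\to0$ and one that is sharp as $q\to1$.

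Both rest on a parametrization of $G$. For $\omega=\sqrt a(qw+1/w)$ with $|w|<q^{-1/2}$, expanding the logarithm in a Fourier series in $\vartheta$ gives
\[
\int\log(\omega-\sqrt qx)\,d\mu(x)=\log(\sqrt a/w)+aqw^2/2.
\]
We differentiate in $\omega$ and take $\omega=z-\bq G(z)$. With $\xi:=w/(1-qw^2)$, this gives
\begin{gather}
G=\frac{aw+b\xi}{\sqrt a}=\frac{\xi(1-aqw^2)}{\sqrt a},\qquad z=\sqrt a\Big(w+\frac1w+\lambda\bq\,\xi\Big),\label{eq:param}\\
\Phi(z):=\int\log(z-x)\,d\nu_q(x)=\log\frac{\sqrt a}w+\frac{aq}2w^2+\frac{\bq}2G^2.\label{eq:potential}
\end{gather}
The last formula follows from $d\Phi=G\,d\omega+\bq G\,dG$ and the behavior at infinity. These formulas hold in the upper half-plane, for large real $z$, and at real points where $\nu_q$ has positive density. For two such points,
\begin{equation}\label{eq:difference}
z'-z=\sqrt a\,\frac{w-w'}{ww'}\Big(1-ww'-\lambda\bq(1+qww')\xi\xi'\Big).
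\end{equation}

\subsection{A bound via a reproducing kernel}

\begin{lemma}\label{lem:kernel}
We have
\begin{equation}\label{eq:split}
\frac{\Psi'(q)}{b^4}=\frac q\sigma+\frac{4q^3}{\sigma^2}N,
\end{equation}
where $N=N(b,q)$ is nonnegative and, for all real $t_0,\ldots,t_3$ with sum one,
\begin{align}\label{eq:N}
N\leq t_0^2&+\frac1\lambda\Big(\frac{t_1^2}{4-2q^2}+\frac{q^2t_0^2}{6-4q^2}\Big)+\frac1{\lambda^2\bq}\Big(\frac{t_2^2}{6+3q-q^2}+\frac{q^2(t_0+t_1-a/2)^2}{15+10q-6q^2-3q^3}\Big)\notag\\
&+\frac{t_3^2}{\lambda^3\bq^2}\Big(\frac1{4+2q}+\frac{q^2}{20+20q-2q^3}\Big).
\end{align}
If $b\leq1/8$ and $q\leq2/3$, then also $N\leq1/(4b)$.
\end{lemma}

\begin{proof}
For $f\in L^2(\nu_q)$, let $C_f(z):=\int f(x)(z-x)^{-1}d\nu_q(x)$. Then $C_x=zG-1$, and Stieltjes inversion gives $C_{2\Re G}=G^2$. By \eqref{eq:param},
\[
C_s=G^2-zG+1=b^2q\,\xi^2/a,\qquad\text{and in particular}\qquad\int xs\,d\nu_q=b^2q.
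\]
Thus $s=(b^2q/\sigma)x+(2b^2q^2/\sigma)f$, where $f$ is orthogonal to $x$ and
\[
C_f=\frac{\xi^2-aG^2}{2aq}=w^2\xi^2-\frac{aq}2w^4\xi^2.
\]
Now \eqref{eq:deBruijn} gives \eqref{eq:split} with $N=\int f^2d\nu_q$.

For large real $z,z'$, put $U:=ww'$ and $V:=\xi\xi'$. By \eqref{eq:param} and \eqref{eq:difference},
\begin{align*}
\int\frac{d\nu_q(x)}{(z-x)(z'-x)}=\frac{G(z)-G(z')}{z'-z}&=\frac{U+\lambda(1+qU)V}{1-U-\lambda\bq(1+qU)V}\\
&=\frac U{1-U}+\sum_{j\geq1}\lambda^j\bq^{\,j-1}\frac{(1-qU)(1+qU)^j}{(1-U)^{j+1}}V^j.
\end{align*}
Write this series as $\sum c_{ij}U^iV^j$. All its coefficients are nonnegative. We claim that
\begin{equation}\label{eq:RKHS}
C_f=\sum f_{ij}w^i\xi^j\qquad\text{implies}\qquad N\leq\sum f_{ij}^2/c_{ij}.
\end{equation}
Indeed, take a finite sum $\phi(x)=\sum_l\alpha_l/(z_l-x)$ with large real $z_l$, and let $\phi_{ij}:=\sum_l\alpha_lw_l^i\xi_l^j$. Then $\int\phi^2d\nu_q=\sum c_{ij}\phi_{ij}^2$ and $\int f\phi\,d\nu_q=\sum f_{ij}\phi_{ij}$. Such functions $\phi$ are dense in $L^2(\nu_q)$, so the Cauchy--Schwarz inequality proves \eqref{eq:RKHS}.

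The relation $\xi-w=qw^2\xi$ gives $C_f$ many expansions. One is
\[
C_f=\sum_{j=0}^3t_jw^{4-j}\xi^j+qt_0w^5\xi+q(t_0+t_1-a/2)w^4\xi^2-qt_3w^3\xi^3.
\]
It yields \eqref{eq:N}, because $c_{40}=1$, $c_{i1}=\lambda(i+1-(i-1)q^2)$ for $i\geq1$, and
\begin{align*}
c_{22}&=\lambda^2\bq(6+3q-q^2),&c_{42}&=\lambda^2\bq(15+10q-6q^2-3q^3),\\
c_{13}&=\lambda^3\bq^2(4+2q),&c_{33}&=\lambda^3\bq^2(20+20q-2q^3).
\end{align*}
For the last claim, take $t_0=t_1=1/2$ and $t_2=t_3=0$, and expand $w^4\xi^2=\sum_{i\geq0}q^iw^{5+2i}\xi$. Since $1-a/2\leq9/16$ and $c_{i1}$ increases with $i$,
\[
N\leq\frac14+\frac1\lambda\bigg(\frac{1/4}{4-2q^2}+\frac{q^2}{6-4q^2}\Big(\frac{17^2}{16^2}+\frac{9^2}{16^2}\frac{q^2}{1-q^2}\Big)\bigg)\leq\frac14+\frac{0.23}\lambda\leq\frac1{4b}.\qedhere
\]
\end{proof}

\subsection{A differential inequality}

\begin{lemma}\label{lem:decay}
For $0<q<1$, we have $L(b)-\Psi(q)\geq\frac32\bq\,\Psi'(q)$. If $b\leq2/5$, then
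\[
L(b)-\Psi(q)\geq\tfrac32\bq(1+\bq)\Psi'(q).
\]
\end{lemma}

\begin{proof}
In this proof $\E$ denotes integration against $\nu_q$.

\textit{Step 1: Boundary values.} Let $x$ be a point of positive density, and put $u:=|w|^2$ and $\eps:=1-u$. Here $w$ is not real, and $w$ and $\bar w$ give the same value of $z$. By \eqref{eq:difference},
\begin{equation}\label{eq:curve}
\eps\,|1-qw^2|^2=\lambda\bq\,u(1+qu).
\end{equation}
In particular $0<\eps<1$. Set $\zeta:=2\sqrt a\,\Re w/(u(1+qu))$. We substitute \eqref{eq:curve} in \eqref{eq:param} and use $|1-qw^2|^2=(1+qu)^2-4q(\Re w)^2$ to obtain
\begin{equation}\label{eq:boundary}
\begin{aligned}
x&=(1+qu^2)\zeta,&\qquad\ell:=q\eps u^2\zeta^2&=a\eps-\frac{b\bq u}{1+qu},\\
\bq s&=q\eps^2\zeta,&\bq(|G|^2-1)&=aq\eps^2+\frac{bq\eps(1-\bq u)}{1+qu}.
\end{aligned}
\end{equation}
Comparing coefficients of $\zeta^2$ then gives
\begin{equation}\label{eq:Rew}
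2aq(\Re w)^2=\frac q2x^2-\frac32\bq\,xs+\frac{\bq^2s^2}{q\eps}-\ell\Big(1+q-\frac32q\eps\Big).
\end{equation}

\textit{Step 2: An exact identity.} Since $G^3=O(z^{-3})$, the integral of $\Im G^3$ over $\R$ vanishes. This says that $3\E(\Re G)^2=\E(\Im G)^2$. Together with $\E x^2=\sigma$ and $\E xs=b^2q$, it implies
\[
\E\Re G^2=-\tfrac12\E|G|^2,\qquad\E s^2=\E|G|^2-1-b^2q.
\]
By \eqref{eq:potential},
\[
\Psi=\sigma-\tfrac32-2\E\Re\Phi=\sigma-\tfrac32-\E\Big(\log\frac au+2aq(\Re w)^2-aqu+\bq\Re G^2\Big).
\]
We insert \eqref{eq:Rew} and the four expectations above. The terms containing $b^2$ cancel, and
\begin{equation}\label{eq:identity}
L(b)-\Psi-\Big(\frac32\bq+\frac{\bq^2}{2q}\Big)\E s^2=\E\Big(\frac{\bq^2s^2}{q\eps}+T\Big),
\end{equation}
where
\begin{align*}
T&:=q-b-\log u-aqu-\ell\Big(1+q-\frac32q\eps\Big)-\frac{1+3q}{2q}\,\bq(|G|^2-1)\\
&\phantom{:}=L(\eps)-\frac{bq\eps^3}{2(1+qu)}.
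\end{align*}
To check the last equality, substitute the right column of \eqref{eq:boundary} and treat $q,u,b$ as free variables. The first line is then affine in $b$. At $b=0$ it is $-\log u-\eps-\eps^2/2$, and at $b=1$ it is $-\log u-\eps(3+q-\bq u)/(2+2qu)$. Both values agree with the second line.

\textit{Step 3: The two inequalities.} Comparing power series shows that $L(\eps)\geq\eps^3/(4-2\eps)$, so $T\geq0$. Since $\eps<1$, the right-hand side of \eqref{eq:identity} is at least $\bq^2\E s^2/q$. The first claim now follows from $\E s^2=q\Psi'$.

For the second claim it suffices to show that $T\geq(\frac52\eps-1)\,\bq^2s^2/(q\eps)$. This is clear if $\eps\leq2/5$, so assume $\eps>2/5$. Since $\lambda\leq2/3$, equation \eqref{eq:curve} gives
\[
\frac23\bq\geq\frac{\eps(1-qu)^2}{u(1+qu)}.
\]
The right-hand side decreases in $u$. At $u=0.55$ it exceeds $\frac23\bq$, because $5-19.8q+20.2675q^2$ has no real root. Hence $\eps<0.45$. By \eqref{eq:boundary}, $\bq^2s^2/(q\eps)=\ell\eps^2/u^2\leq a\eps^3/u^2$. The required bound follows from
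\[
\frac b2+\frac a{u^2}\Big(\frac52\eps-1\Big)\leq\frac b2+0.414a<0.45<\frac13+\frac\eps4+\frac{\eps^2}5\leq\frac{L(\eps)}{\eps^3}.\qedhere
\]
\end{proof}

\subsection{Comparison with the binary channel}

Lemmas \ref{lem:kernel} and \ref{lem:decay} reduce the next statement to elementary inequalities, which we verify in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:cases}
For every $b\in(0,1)$, we have $\Psi\leq\Theta\Lambda$ on $(0,7/8]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
For $q\leq7/8$, combine Lemmas \ref{lem:binary} and \ref{lem:cases}. Since $L(b)\leq\Theta\log4$, Lemma~\ref{lem:decay} shows that $(\log4-\Psi/\Theta)\,\bq^{-2/3}$ is nondecreasing. At $q=7/8$ it is at least $4(\log4-0.7755)>2.44$. The second bound in Lemma~\ref{lem:binary} therefore covers $q\geq7/8$.
\end{proof}

\section{Discrepancy of many matrices}\label{sec:many}

Theorem~\ref{thm:many} follows from the method of moments. In place of the joint eigenvalue density used in \cite{KOWZ}, we use a bound that holds for every norm.

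\begin{lemma}\label{lem:joint}
Let $K\subset\R^d$ be symmetric and convex with $p:=\gamma(K)$. Let $x^1,\ldots,x^k$ be linearly independent signings, and put $\Gamma_{ij}:=x^i\cdot x^j/n$ and $S_j:=n^{-1/2}\sum_ix_i^jA_i$. Then
\[
p^k\leq\P(S_1,\ldots,S_k\in K)\leq(\det\Gamma)^{-d/2}p^k.
\]
\end{lemma}

\begin{proof}
Symmetric convex events are positively correlated under a centered Gaussian measure \cite{Royen}, which gives the lower bound. Given $S_1,\ldots,S_{j-1}$, the vector $S_j$ is Gaussian with covariance $v_jI$, where $v_j\leq1$ and $\prod_jv_j=\det\Gamma$. By Anderson's inequality \cite{Anderson}, its probability of lying in $K$ is largest when its mean is zero. That probability is $\gamma(K/\sqrt{v_j})\leq v_j^{-d/2}p$.
\end{proof}

If $\rho=x\cdot x'/n$ is the overlap of two uniform signings, then $\P(|\rho|\geq t)\leq2e^{-nt^2/2}$, and $\E e^{c\rho^2}\leq(1-2c/n)^{-1/2}$ for $0\leq c<n/2$. We use both facts below.

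\begin{proof}[Proof of Theorem~\ref{thm:many}]
\textit{Part (a).} On the spectral norm ball of radius $\kappa\sqrt m$, the Gaussian density varies by a factor $e^{O(\kappa^2d)}$. So $F_m(\kappa\sqrt m)^{1/d}=c_m\kappa e^{O(\kappa^2)}$, where $c_m$ depends only on $m$. Lemma~\ref{lem:LDP}(b), applied with small fixed $\kappa$, shows that $c_m\to e^{3/4}/2$.

Take $\kappa=2\beta e^{-3/4}2^{-n/d}$ with $\beta>0$ fixed, and let $p:=F_m(\kappa\sqrt m)$. The number $Z$ of signings with norm at most $\kappa\sqrt{nm}$ has mean $2^np=(\beta+o(1))^d$. This proves the lower bound, since $2^{-n/d}=4^{-\xi n/m^2}$. Now let $\beta>1$ and $\alpha:=d/n\to0$. By Lemma~\ref{lem:joint},
\[
\E Z^2/(\E Z)^2\leq\E\min\{(1-\rho^2)^{-d/2},1/p\}.
\]
We split the overlaps as in \cite{KOWZ,TMR}. Those with $|\rho|\geq1-2\alpha^2$ contribute at most $2(e/\alpha^2)^{\alpha^2n}/(2^np)=o(1)$. The others with $|\rho|\geq1/2$ contribute at most $2e^{-n/8}\alpha^{-d}=o(1)$. Those with $|\rho|<1/2$ contribute at most $\E e^{d\rho^2}=1+o(1)$. Hence $Z>0$ with high probability.

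\textit{Part (b).} Let $K$ be the spectral norm ball with $p=\gamma(K)=2^{1-n}t$. Let $Z$ count the signings with $x_1=1$ and $n^{-1/2}\sum_ix_iA_i\in K$. The event in the theorem is $Z=0$. It suffices to show that the $k$th factorial moment of $Z$ tends to $t^k$ for each $k$, since then $Z$ has a Poisson limit with mean $t$.

For linearly independent signings, $\det(n\Gamma)$ is a positive integer. Thus $(\det\Gamma)^{-d/2}\leq n^{kd/2}=e^{o(n)}$. All but a fraction $e^{-\Omega(n)}$ of the $k$-tuples have all off-diagonal entries of $\Gamma$ at most $1/(2k)$ in absolute value. For these, $(\det\Gamma)^{-d/2}\leq\exp(d\sum_{i<j}\Gamma_{ij}^2)$, whose mean is $1+o(1)$ by H\"older's inequality. By Lemma~\ref{lem:joint}, the independent tuples contribute $t^k+o(1)$.

Consider next a tuple of distinct signings of rank $j<k$, and choose $j$ of them as a basis. Their span contains at most $2^j$ signings. Some pattern in $\{\pm1\}^j$ is missing among the $n$ coordinates of the basis. Otherwise any further member of the tuple would define a linear form with values $\pm1$ on all of $\{\pm1\}^j$, and such a form is a coordinate up to sign. So there are $O((2^j-1)^n)$ such tuples. They contribute at most $(2^j-1)^ne^{o(n)}p^j=o(1)$.
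\end{proof}

\appendix
\section{Omitted proofs}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Let $f:=h_{\bq}(\sqrt q\,\cdot)$ be the density of $X_q$. It is invariant under orthogonal conjugation. Fix $\delta>0$. For a small enough neighborhood $O$ of $\nu_q$, any two matrices in
\[
\mathcal B:=\{Y:\hat\mu_Y\in O,\ \|Y\|\leq5\sqrt m\}
\]
have conjugates at Euclidean distance at most $\delta m$. By \eqref{eq:gradient}, $\log f$ varies by $O(\delta d)$ on $\mathcal B$. Since $\int_{\mathcal B}f\,d\gamma\leq1$, Lemma~\ref{lem:LDP}(a) gives $\log f\leq d\,\I(\nu_q)+O(\delta d)+o(d)$ on $\mathcal B$. By Lemma~\ref{lem:LDP}(b) and the asymptotic freeness of $X$ and $Z$ \cite{HP}, we have $X_q\in\mathcal B$ with high probability. Off $\mathcal B$ we use $\log f\leq-\log\gamma(K)=O(d)$. Taking the mean of $\log f(X_q)$ and letting $\delta\to0$ proves the claim.
\end{proof}

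\begin{proof}[Proof of Lemma~\ref{lem:binary}]
Since $(\psi^*)'$ is the inverse of $1-M$ and $\Lambda'(7/8)<3$, the first bound follows from
\begin{equation}\label{eq:mmse}
M(r)\geq M_0(r):=\frac{1-0.21r}{1+0.79r},\qquad0\leq r\leq3.
\end{equation}
For $v\geq1$, let $\phi:=e^{-(v-1)g^2/4}$. The Cauchy--Schwarz inequality gives
\[
M(r)\geq e^{-r/2}\frac{(\E\phi)^2}{\E\,\phi^2\cosh(\sqrt rg)}=\frac{2\sqrt v}{1+v}\,e^{-r(1+v)/(2v)}.
\]
Let $M_1(r)$ be the maximum over $v$, which is attained when $r=v(v-1)/(v+1)$. Then $M_1(0)=M_0(0)$, and
\[
\Big(\log\frac{M_1}{M_0}\Big)'=\frac1{1+0.58r-0.1659r^2}-\frac1{1+r/v}.
\]
This is nonnegative when $v(0.58-0.1659r)\leq1$. As a function of $v\geq1$, the latter expression is concave. It is below one at $v=2$ and $v=3$, and above one at $v=5/2$. So $M_1/M_0$ is nondecreasing outside $2\leq v\leq3$, that is, outside $2/3\leq r\leq3/2$.

On that interval, the choice $v=5/2$ gives $M_1(r)\geq0.9035e^{-0.7r}$. At the two endpoints this exceeds $0.566$ and $0.316$, while $M_0$ is below $0.564$ and $0.314$. Since $\log M_0$ is convex on the interval, $M_1\geq M_0$ there. This proves \eqref{eq:mmse}.

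For the second bound, recall that $\operatorname{sech}x=\E e^{-x^2T/2}$, where $T$ is the exit time of Brownian motion from $[-1,1]$. Integration over $x$ gives $\E T^{-1/2}=\sqrt{\pi/2}$. As $(1+rT)^{-1/2}$ is a concave function of $T^{-1/2}$,
\[
M(r)=e^{-r/2}\,\E(1+rT)^{-1/2}\leq\sqrt{\pi/2}\,e^{-r/2}(r+\pi/2)^{-1/2}.
\]
For $r\geq2$ we have $(r+4)^2(r+3/2)\geq(r+3)^3$. Comparing derivatives therefore gives
\[
\int_r^\infty M\leq\sqrt{2\pi}\,e^{-r/2}(r+3)^{-1/2}\leq2.1/r^2.
\]
For the last step, note that $r^2$ times the middle expression is largest at $r=\sqrt{12}$, where it is below $2.094$. Finally, $\psi(r)=r-\log4+\int_r^\infty M$. Hence $\psi^*(q)\geq\log4-\bq r-2.1/r^2$ for all $r\geq2$. Take $r=1.6\,\bq^{-1/3}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cases}]
Write $t=(t_0,t_1,t_2,t_3)$. When $t_3=0$, every term of \eqref{eq:N} is nondecreasing in $q$, so we may evaluate that bound at the right end of a range of $q$. We also use the following form of \eqref{eq:split}:
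\begin{equation}\label{eq:gap}
\Lambda'-\frac{\Psi'}{b^4}=\frac{q^2}{\sigma(1-0.79q)}\,(0.79-b^2-J),\qquad J:=\frac{4q(1-0.79q)}\sigma N.
\end{equation}

\textit{Case 1: $b\leq2/5$.} Let $N_1$ be an upper bound for $N$ on $0<q\leq2/3$, to be chosen below. In this range $\sigma^{-1}\leq9/8$ and $\sigma^{-2}\leq1+1.6b^2$. Integrating \eqref{eq:split} gives
\begin{equation}\label{eq:quadratic}
\frac{\Psi(q)}{b^4q^2}\leq\frac12+\frac38b^2q+(1+1.6b^2)N_1q^2.
\end{equation}
Let $Q(b)$ be the right-hand side at $q=2/3$. We claim that $Q(b)\leq\frac34\Theta/b^4$. It suffices to bound $Q(b)$ either by $3/4$ or by
\[
Q_0(b):=0.541\Big(\frac1{3b}+\frac14+\frac b5+\frac{b^2}6\Big)\leq\frac{3L(b)}{4b^4\log4}.
\]
For $b\leq1/8$, take $N_1=1/(4b)$. Then $Q\leq0.504+0.114/b\leq0.18/b\leq Q_0$. For $b\geq1/8$, take $t=(\frac14,\frac12,\frac14,0)$ and $q=2/3$ in \eqref{eq:N}. This gives
\begin{align*}
b^2N_1&=\frac{b^2}{16}+\Big(\frac9{112}+\frac1{152}\Big)ab+a^2\Big(\frac{27}{1088}+\frac{3(1+2b)^2}{652}\Big)\leq0.02942+0.04651b-0.0134b^2,\\
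Q(b)&\leq0.01308b^{-2}+0.02068b^{-1}+0.515+0.0331b+0.241b^2.
\end{align*}
The last expression is convex, and it is below $0.7491$ at $b=5/16$ and below $0.701$ at $b=2/5$. For $1/8\leq b\leq5/16$, it gives
\[
Q-Q_0\leq0.01308b^{-2}-0.1596b^{-1}+0.373.
\]
This convex quadratic in $1/b$ is negative at $3.2$ and at $8$. The claim follows.

Multiply \eqref{eq:quadratic} by $b^4/\Theta\leq1$. The resulting quadratic has constant term at most $1/2$, linear coefficient at most $1/6$, and value at most $3/4$ at $q=2/3$. So on $(0,2/3]$,
\[
\frac{\Psi(q)}{\Theta q^2}\leq\frac12+\frac q6+\frac5{16}q^2\leq\frac12+0.26q+0.15q^2+0.09q^3\leq\frac{\Lambda(q)}{q^2}.
\]
In particular $\Psi(2/3)\leq\Theta/3$. By the second part of Lemma~\ref{lem:decay}, the function $(\log4-\Psi/\Theta)(1+1/\bq)^{2/3}$ is nondecreasing. For $q\geq2/3$ we thus have
\[
\Psi(q)/\Theta\leq B(q):=\log4-2.653\Big(\frac{\bq}{1+\bq}\Big)^{2/3}.
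\]
Now $B(7/8)<0.774<\Lambda(7/8)$, so it remains to show that $\Lambda'\leq B'$ on $[2/3,7/8]$. The inequality of arithmetic and geometric means gives
\[
1-0.79q=0.58\bq+2\cdot0.105(1+\bq)\geq0.5568\,\bq^{1/3}(1+\bq)^{2/3}.
\]
Since $q(1+\bq)\leq63/64$, it follows that $\Lambda'\leq1.768\,\bq^{-1/3}(1+\bq)^{-5/3}\leq B'$.

\textit{Case 2: $2/5\leq b\leq4/5$.} We first show that $J\leq0.79-b^2$ for $q\leq4/5$. Note that $J\leq N/(0.79\sigma)$. For $b\leq1/2$, use $\sigma\geq0.8$ and $t=(\frac14,\frac12,\frac14,0)$ to get
\[
J\leq1.6\Big(\frac1{16}+\frac{0.1036}\lambda+\frac{0.0403+0.0114(1+2b)^2}{\lambda^2}\Big).
\]
This is below $0.627$ at $b=2/5$ and below $0.41$ at $b=1/2$. For $b\geq1/2$, use $\sigma\geq1.6a$ and $t=(0,\frac12,\frac12,0)$ to get
\[
J\leq0.8\Big(\frac{0.092}b+\frac{0.191a}{b^2}\Big).
\]
This is below $0.46$ at $b=1/2$ and below $0.14$ at $b=4/5$. Both bounds are convex in $b$. The concave function $0.79-b^2$ takes the values $0.63$, $0.54$ and $0.15$ at the three endpoints. By \eqref{eq:gap}, $\Psi/b^4\leq\Lambda$ on $(0,4/5]$.

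By convexity, $L(b)/b^4\leq1.21$ in the present case. For $q\geq4/5$, Lemma~\ref{lem:decay} gives
\[
\Psi(q)/b^4\leq1.21-\big(1.21-\Lambda(4/5)\big)(5\bq)^{2/3}.
\]
The right-hand side equals $\Lambda$ at $4/5$. Since $\Lambda(4/5)>0.589$, its derivative is below $1.22\,\bq^{-1/3}$. On $[4/5,7/8]$, the function $\bq^{1/3}\Lambda'$ is increasing and exceeds $1.27$. So the bound extends to $7/8$.

\textit{Case 3: $4/5\leq b\leq b_+$.} Let $\tilde N$ be the right-hand side of \eqref{eq:N} for $t=(0,0,\frac35,\frac25)$. Let $\tilde\Psi\geq\Psi$ be obtained by integrating \eqref{eq:split} with $\tilde N$ in place of $N$. For $q\leq7/8$,
\[
\bq\tilde N\leq\frac1{\lambda^2}\Big(\frac{0.36}{6+3q-q^2}+0.0006\Big)+\frac{0.18}{\lambda^3\bq(4+2q)}\leq\frac{0.047}{\lambda^2}+\frac{0.251}{\lambda^3}\leq\frac{0.79-b^2}{16}.
\]
For the second inequality, use convexity in $q$ and $\lambda<7$, and check $q=0$ and $q=7/8$. For the third, use convexity in $b$. After multiplication by $16$, its two sides are separated by $0.11$ at $b=4/5$ and by $0.03$ at $b=0.8712$. Since $1-0.79q\leq\sigma$, equation \eqref{eq:gap} now gives
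\[
\Lambda'-\frac{\tilde\Psi'}{b^4}\geq\frac{0.79-b^2}4\cdot\frac{1-0.79q}\sigma\cdot\phi(q),\qquad\phi(q):=\frac{q^2}{(1-0.79q)^2}\Big(5-\frac1{\bq}\Big).
\]
The middle factor is positive and decreasing, and $\phi$ changes sign once, from positive to negative. So it suffices that $\int_0^{7/8}\phi\geq0$. This holds because partial fractions give
\[
\int_0^{7/8}\frac{q^2\,dq}{(1-0.79q)^2}>1.17,\qquad\int_0^{7/8}\frac{q^2\,dq}{(1-0.79q)^2(1-q)}<5.31.
\]
Hence $\tilde\Psi\leq b^4\Lambda$ on $(0,7/8]$.

\textit{Case 4: $b\geq b_+$.} Fix $q\leq7/8$ and define $\tilde\Psi$ as in Case 3. By that case, $\tilde\Psi(q)-\Lambda(q)L(b)/\log4$ is nonpositive at $b=b_+$. We show that it is nonincreasing in $b$.

The second term of \eqref{eq:split} contributes an integral whose integrand depends on $b$ through $(ab/\sigma)^2\cdot\lambda^2\tilde N$. Both factors decrease in $b$. For the first factor, this is because $1-2b+\frac78b^2<0$. The first term of \eqref{eq:split} contributes $-\log\sigma-b^2q$, whose derivative in $b$ is $(2abq^2/\sigma)L'(b)$. Since $ab/\sigma$ decreases and $b>0.871$,
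\[
\frac{2ab\log4}\sigma\leq\frac{0.312}{1-0.79q}\leq\frac{\Lambda(q)}{q^2}.
\]
The last step holds because $(1-0.79q)\Lambda(q)/q^2$ is decreasing, as its power series shows, and exceeds $0.312$ at $q=7/8$. This gives the required monotonicity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS} E. Abbe, S. Li and A. Sly. Proof of the contiguity conjecture and lognormal limit for the symmetric perceptron. In \emph{FOCS 2021}, 327--338.

\bibitem{AS} E. Akbas and S. Sra. A proof of the matrix Spencer conjecture. arXiv:2608.28816, 2026.

\bibitem{Anderson} T. W. Anderson. The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6, 1955.

\bibitem{APZ} B. Aubin, W. Perkins and L. Zdeborov\'a. Storage capacity in symmetric binary perceptrons. \emph{J. Phys. A} 52, 2019.

\bibitem{BY} Z. D. Bai and Y. Q. Yin. Limit of the smallest eigenvalue of a large dimensional sample covariance matrix. \emph{Ann. Probab.} 21, 1993.

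\bibitem{BS} J. Baik and J. W. Silverstein. Eigenvalues of large sample covariance matrices of spiked population models. \emph{J. Multivariate Anal.} 97, 2006.

\bibitem{BKMMZ} J. Barbier, F. Krzakala, N. Macris, L. Miolane and L. Zdeborov\'a. Optimal errors and phase transitions in high-dimensional generalized linear models. \emph{Proc. Natl. Acad. Sci. USA} 116, 2019.

\bibitem{BM} J. Barbier and N. Macris. The adaptive interpolation method: a simple scheme to prove replica formulas in Bayesian inference. \emph{Probab. Theory Related Fields} 174, 2019.

\bibitem{BG} G. Ben Arous and A. Guionnet. Large deviations for Wigner's law and Voiculescu's non-commutative entropy. \emph{Probab. Theory Related Fields} 108, 1997.

\bibitem{Biane} P. Biane. On the free convolution with a semi-circular distribution. \emph{Indiana Univ. Math. J.} 46, 1997.

\bibitem{BL} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22, 1976.

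\bibitem{CE} A. Y. Chen and A. El Alaoui. Free-probabilistic state evolution and random matrix discrepancy. arXiv:2609.11836, 2026.

\bibitem{CKPZ} A. Coja-Oghlan, F. Krzakala, W. Perkins and L. Zdeborov\'a. Information-theoretic thresholds from the cavity method. \emph{Adv. Math.} 333, 2018.

\bibitem{Costello} K. P. Costello. Balancing Gaussian vectors. \emph{Israel J. Math.} 172, 2009.

\bibitem{DGHL} H. Du, S. Gong, B. Huang and Z. Li. Free energy fluctuations of symmetric perceptron models up to and including criticality. arXiv:2610.31736, 2026.

\bibitem{Frieze} A. M. Frieze. On the independence number of random graphs. \emph{Discrete Math.} 81, 1990.

\bibitem{HP} F. Hiai and D. Petz. \emph{The Semicircle Law, Free Random Variables and Entropy}. American Mathematical Society, 2000.

\bibitem{KL} E. C. K{\i}z{\i}lda\u{g} and S. Li. Stable and online algorithms for random matrix discrepancy. arXiv:2610.01591, 2026.

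\bibitem{KOWZ} D. Kunisky, T. Oertel, N. Wengiel and P. Zhang. Asymptotic bounds and online algorithms for average-case matrix discrepancy. arXiv:2410.23915, 2024.

\bibitem{Maillard} A. Maillard. Average-case matrix discrepancy: satisfiability bounds. arXiv:2410.17887, 2024.

\bibitem{OAI} OpenAI. The free energy of the Ising random perceptron. Preprint, github.com/openai/math, September 2026.

\bibitem{PX} W. Perkins and C. Xu. Frozen 1-RSB structure of the symmetric Ising perceptron. In \emph{STOC 2021}, 1579--1588.

\bibitem{Royen} T. Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.} 48, 2014.

\bibitem{Stojnic} M. Stojnic. Random matrix discrepancy -- CLuP algorithm and parametric RDT approach. arXiv:2611.18650, 2026.

\bibitem{TMR} P. Turner, R. Meka and P. Rigollet. Balancing Gaussian vectors in high dimension. In \emph{COLT 2020}, 3455--3486.

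\bibitem{Voiculescu} D. Voiculescu. The analogues of entropy and of Fisher's information measure in free probability theory, I. \emph{Comm. Math. Phys.} 155, 1993.

\end{thebibliography}
\end{document}
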